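# Exactly divergence-free finite elements of every order on bodies of revolution, stable uniformly in the Fourier mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $H^1$-conforming, pointwise divergence-free finite elements for the three-dimensional Stokes problem on a body of revolution. They exist for every order $k\ge1$ on the barycentric refinement of any shape-regular meridian mesh. For $k\ge3$ no refinement is needed if the mesh has no nearly singular vertices. The domain may contain the axis, and the data need not be axisymmetric. With $N$ Fourier modes, the velocity error is $O((h+1/N)^k)$. It is independent of the pressure and the viscosity, and no relation between $h$ and $N$ is required. We determine the size of the inf-sup constant in every mode and give an explicit pressure subspace on which it is bounded below uniformly in $h$ and $N$. Two obstruction results explain why ordinary polynomial elements cannot have these properties.

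## 1. Introduction

Let $D\subset\mathbb R^3$ be a body of revolution and $f\in H^{-1}(D)^3$. The Stokes problem asks for $(u,p)\in H^1_0(D)^3\times L^2_0(D)$ such that, for all $(v,q)$ in the same space,

$$\nu(\nabla u,\nabla v)-(p,\operatorname{div}v)=\langle f,v\rangle,\qquad(\operatorname{div}u,q)=0.\tag{1.1}$$

Fourier expansion in the angle reduces (1.1) to independent problems on the meridian section. In the Cartesian plane, the Scott–Vogelius elements [2, 9, 10, 16] are conforming, stable, of arbitrary order and exactly divergence-free. Their velocity error is therefore independent of the pressure, a property called pressure-robustness. We ask whether such elements exist on bodies of revolution.

**Previous results.**

- For axisymmetric flow, Taylor–Hood type pairs are inf-sup stable [3, 13]. Belhachmi, Bernardi, Deparis and Hecht [4] analyse two second-order pairs for general Fourier modes. These methods are not divergence-free.
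- Abdellatif and Bernardi [1] give an exactly divergence-free spectral method in a cylinder, based on a vector potential. See [5] for the general spectral theory.
- Lederer, Lehrenfeld, Merdon and van Beeck [12] observe that the Scott–Vogelius pair loses pressure-robustness in cylindrical coordinates. They report that exactly divergence-free discretizations are known only on structured meshes, and they give the first pressure-robust scheme on unstructured meshes. Their scheme has first order and treats axisymmetric flow without swirl. Only an $H(\operatorname{div})$ reconstruction of its velocity is divergence-free, and its error bound requires $f\in L^2$ and elliptic regularity.

**What is new.** We answer the question affirmatively for all orders and all Fourier modes. To my knowledge, these are the first conforming, stable, exactly divergence-free elements on unstructured meridian meshes, even for axisymmetric flow. I also know of no earlier pressure-robust Fourier–finite element method for non-axisymmetric flow.

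Two changes of unknowns turn the three-dimensional divergence into a planar operator with constant coefficients. In mode zero we use the flux $r(u_r,u_z)$, as in [12]; compare the Piola-mapped elements of [14]. In the other modes we use $(u_r+inu_\theta)/r$, a substitution of the kind used for Maxwell's equations and de Rham complexes in [11, 15]. The main work is to prove stability and approximation up to the axis, uniformly in $n$.

Our constants depend on $k$, the meridian section is polygonal, and all integrals are assumed exact.

## 2. The elements and the main results

### Domain and meshes

Let $\Omega\subset\{(r,z):r>0\}$ be a bounded connected Lipschitz polygon. Assume that $\Gamma_0=\partial\Omega\cap\{r=0\}$ is a possibly empty union of sides. The *wall* $\Gamma$ is the union of the other closed sides. The interior $D$ of the solid obtained by rotating $\overline\Omega$ is then a Lipschitz domain.

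Let $\mathcal M$ be a conforming triangulation of $\Omega$ by closed triangles. We work in either of two settings.

- **(A)** $k\ge1$, and $\mathcal T$ is obtained by splitting each $K\in\mathcal M$ into three triangles at its barycentre.
- **(B)** $k\ge3$ and $\mathcal T=\mathcal M$. At every vertex there are two adjacent triangles whose angles at that vertex satisfy $|\sin(\alpha+\alpha')|\ge\Theta_0>0$.

Constants in $\lesssim$ and $\approx$ depend only on $\Omega$, $k$, the minimum angle of $\mathcal M$ and, in (B), on $\Theta_0$. Quasi-uniformity is not assumed.

Put $h_K=\operatorname{diam}K$, $h=\max_Kh_K$ and $r_K=\max_Kr$. Write $K'\sim K$ if $K'\cap K\ne\emptyset$. Shape regularity gives $h_K\lesssim r_K$. It also gives $h_{K'}\approx h_K$ and $r_{K'}\approx r_K$ for $K'\sim K$.

Let $\widehat K$ be the ring swept out by the interior of $K$. We write $\|\cdot\|$ and $\|\cdot\|_K$ for the $L^2$ norms on $D$ and $\widehat K$, divided by $\sqrt{2\pi}$. Thus $\|\phi\|_K^2=\int_K|\phi|^2r$ for a function $\phi(r,z)$. Integrals and $L^2$ spaces over planar sets are unweighted.

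### Fourier modes

A scalar of mode $n$ is a function $q(r,z)e^{in\theta}$. A field of mode $n$ is

$$v=(v_re_r+v_\theta e_\theta+v_ze_z)e^{in\theta},$$

with coefficients depending on $(r,z)$. We omit the factor $e^{in\theta}$ when $n$ is fixed. Different modes are orthogonal for every seminorm $\|\nabla^l\cdot\|_K$.

A prime denotes a planar object: $v'=(v_r,v_z)$, $\nabla'=(\partial_r,\partial_z)$ and $\operatorname{div}'=\nabla'\cdot$. Unprimed operators are three-dimensional. Define

$$\tau(v)=\frac{v_r+inv_\theta}{r}\quad(n\ne0),\qquad\tau(v)=\frac{v_\theta}{r}\quad(n=0).$$

The pair $(v',\tau)$ determines $v$, and we write $v=[v',\tau]$. Then

$$\operatorname{div}v=\operatorname{div}'v'+\tau\quad(n\neq0),\qquad\operatorname{div}v=r^{-1}\operatorname{div}'(rv')\quad(n=0).\tag{2.1}$$

The *pole conditions* at a point of the axis are

$$v_r=0\ \text{ if }|n|\ne1,\qquad v_z=0\ \text{ if }n\ne0.\tag{P}$$

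### Discrete spaces

Let $P_j$ be the space of possibly discontinuous complex piecewise polynomials of degree at most $j$ on $\mathcal T$. Let $S_j\subset P_j$ consist of the continuous ones that vanish on $\Gamma$. Put $W=\{w\in S_{k+1}^2:w=0\text{ on }\partial\Omega\}$.

For $n\neq0$ define

$$V^n=\{[v',\tau]:\ v'\in S_{k+1}^2\text{ satisfies (P) on }\Gamma_0,\ \tau\in S_k\},\qquad Q^n=P_k.$$

For $n=0$ define

$$V^0=\{[w/r,\tau]:\ w\in W,\ \operatorname{div}'w=0\text{ on all axis edges},\ \tau\in S_k\},$$

$$Q^0=\Big\{g/r:\ g\in P_k,\ g=0\text{ on all axis edges},\ \int_\Omega g=0\Big\}.$$

On a triangle with an axis edge, these conditions say that $r^2$ divides $w_r$ and that $r$ divides $w_z$ and $g$. They can be imposed by deleting Bernstein basis functions. At mesh vertices on the axis, fields in $V^0$ may have direction-dependent limits, and functions in $Q^0$ may be unbounded.

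Put

$$m=\max(1,|n|),\qquad\delta_K=mh_K/r_K.$$

Thus $\delta_K$ compares the mesh size with the azimuthal length scale. Call $K\in\mathcal M$ *unresolved* for mode $n$ if $|n|\ge k+2$ and $\delta_K>1$, and *resolved* otherwise. Resolved elements satisfy $\delta_K\lesssim1$.

The *filtered* pressure spaces are $\widetilde Q^0=Q^0$ and, for $n\neq0$,

$$\widetilde Q^n=\{q\in P_k:\ \text{there is }t\in S_k\text{ with }q=t\text{ on all unresolved elements}\}.$$

In particular, $\widetilde Q^n=Q^n$ for $|n|\le k+1$.

Let $V_h,Q_h,\widetilde Q_h$ be the direct sums of these spaces over $|n|\le N$. Put $\widetilde V_h=\{v\in V_h:\operatorname{div}v\in\widetilde Q_h\}$, and let $\Pi$ be the $L^2(D)$ projection onto $\widetilde Q_h$.

### Results

**Theorem 1 (stability).** For every $n$, we have $V^n\subset H^1_0(D)^3$ and $\operatorname{div}V^n=Q^n$. Moreover:

(a) Every $q\in\widetilde Q_h$ equals $\operatorname{div}v$ for some $v\in\widetilde V_h$ with $\|\nabla v\|\lesssim\|q\|$. Hence $(\widetilde V_h,\widetilde Q_h)$ is inf-sup stable uniformly in the mesh and in $N$.

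(b) The inf-sup constant of $(V^n,Q^n)$ satisfies $\beta_n\approx(1+\max_K\delta_K)^{-1}$. If $\Gamma_0\ne\emptyset$, this means $\beta_n\approx1/(1+|n|)$.

The method is the Galerkin discretization of (1.1) in the unfiltered pair $(V_h,Q_h)$. Filtering is only a post-processing of the pressure. The decay in (b) does not affect the velocity.

**Theorem 2 (error estimates).** The discrete problem has a unique solution $(u_h,p_h)$. The velocity $u_h$ is the best approximation of $u$, in the norm $\|\nabla\cdot\|$, among the exactly divergence-free fields in $V_h$. Furthermore,

$$\|\nabla(u-u_h)\|\lesssim\inf_{v\in\widetilde V_h}\|\nabla(u-v)\|,\qquad\|\Pi(p-p_h)\|\lesssim\nu\|\nabla(u-u_h)\|.\tag{2.2}$$

Let $N\ge k+1$ and $H_K=h_K+r_K/N$. For any integers $0\le s_K\le k$ for which the right-hand sides are finite,

$$\|\nabla(u-u_h)\|^2\lesssim\sum_KH_K^{2s_K}\|\nabla^{s_K+1}u\|_K^2,\tag{2.3}$$

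$$\|p-\Pi p_h\|^2\lesssim\sum_KH_K^{2s_K}\big(\nu^2\|\nabla^{s_K+1}u\|_K^2+\|\nabla^{s_K}p\|_K^2\big).\tag{2.4}$$

If the solution contains only modes $|n|\le N$, these estimates hold with $H_K=h_K$, and any $N\geq0$ is allowed.

In particular, $\|\nabla(u-u_h)\|\lesssim(h+1/N)^k|u|_{H^{k+1}(D)}$. The elementwise form also applies to graded meshes and singular solutions.

For the problem studied in [12], the method gains almost a full further order.

**Theorem 3.** If $u\in H^{k+2}(D)^3$ is axisymmetric and $u_\theta=0$, then

$$\|\nabla(u-u_h)\|\lesssim h^{k+1}(1+|\log h|)\,\|u\|_{H^{k+2}(D)}.$$

The last theorem explains the rational functions in $V^0$ and the degree $k+1$ in the other spaces.

**Theorem 4 (obstructions).**

(a) Let $x_0$ be an interior vertex of a triangulation of $\Omega$, and suppose that no edge at $x_0$ is parallel to the axis. Let $v\in H(\operatorname{div};D)$ be axisymmetric, with $v'$ piecewise polynomial of any degree. Then, on the triangles around $x_0$, $\operatorname{div}v$ cannot be the indicator function of a single triangle.

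(b) Let $\ell\geq1$. Let $U\in C_c^\infty(D)^3$ be a divergence-free field of mode $n$ with $U_r+inU_\theta\not\equiv0$. On a shape-regular quasi-uniform family of meshes there is $c>0$ such that, for small $h$,

$$\|\nabla(U-v)\|\ge c\,h^{\ell-1}$$

for every divergence-free $v\in H^1(D)^3$ of mode $n$ whose cylindrical components are piecewise polynomials of degree at most $\ell$.

By (a), on a general mesh the divergences of piecewise polynomial axisymmetric fields do not even contain the mean-zero piecewise constants. For $n\ne0$, the fields in $V^n$ have components of degree at most $k+1$. By (b), no smaller degree can give order $k$.

## 3. Local estimates

**Lemma 5.** Let $U=[U',\tau]$ have mode $n$. The following hold almost everywhere, wherever the weak derivatives exist:

$$|U|\approx|U'|+\frac rm|\tau|,\tag{3.1}$$

$$|\nabla U|\approx|\nabla'U'|+\big||n|-1\big|\frac{|U_r|}r+|n|\frac{|U_z|}r+|\tau|+\frac rm|\nabla'\tau|,\tag{3.2}$$

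$$|\nabla'^{\,s+1}U'|+\frac rm|\nabla'^{\,s+1}\tau|\lesssim|\nabla^{s+1}U|\qquad(0\le s\le k).\tag{3.3}$$

If $|n|\ge k+2$, then fields and scalars of mode $n$ also satisfy

$$|\nabla^lU|\lesssim\frac r{|n|}|\nabla^{l+1}U|\qquad(0\le l\le k).\tag{3.4}$$

*Proof.* Estimate (3.1) follows from the definition of $\tau$.

In the cylindrical frame, the entries of $\nabla U$ are those of $\nabla'U'$ and $\nabla'U_\theta$, together with

$$(inU_r-U_\theta)/r,\qquad(U_r+inU_\theta)/r,\qquad inU_z/r.$$

For $n=0$ these three entries are $-\tau$, $U_r/r$ and $0$, and $\nabla'U_\theta=r\nabla'\tau+\tau e_r$. For $n\ne0$ they are

$$i\Big(n-\frac1n\Big)\frac{U_r}r+\frac{i\tau}n,\qquad\tau,\qquad\frac{inU_z}r,$$

and $in\nabla'U_\theta=r\nabla'\tau+\tau e_r-\nabla'U_r$. Since $|n-1/n|\approx|n|-1$, we obtain (3.2).

The frame is constant on each meridian half-plane, and $\pm\tau$ is an entry of $\nabla U$. Hence $\nabla'^{\,s+1}U'$, $\nabla'^{\,s+1}U_\theta$ and $\nabla'^{\,s}\tau$ are bounded by $|\nabla^{s+1}U|$. Leibniz' rule gives

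$$r|\nabla'^{\,s+1}\tau|\lesssim|\nabla'^{\,s+1}(r\tau)|+|\nabla'^{\,s}\tau|\lesssim m|\nabla^{s+1}U|.$$

This proves (3.3).

For (3.4) we use complex Cartesian components, as in [7]. In the constant orthonormal basis $(e_x\pm ie_y)/\sqrt2,\ e_z$, each component $F$ of $\nabla^lU$ is a scalar of some mode $j$ with $|j-n|\le l+1$. Thus $|j|\ge|n|-k-1\ge|n|/(k+2)$. Now use $|j||F|=|\partial_\theta F|\le r|\nabla F|$. ∎

**Lemma 6.** If a vertex $x$ of a triangle $K$ in $\mathcal M$ or $\mathcal T$ is not on the axis, then $r(x)\approx r_K$.

*Proof.* Since $r_K\le r(x)+h_K$, it suffices to show $r(x)\gtrsim h_K$. If $x$ is interior, the triangles around it cover a disc centred at $x$ of radius $\gtrsim h_K$, and this disc lies in $\{r>0\}$.

Otherwise $x$ lies on a side of the wall. If that side misses the axis, then $r(x)\gtrsim1$. If it meets the axis at $x_0$, then $r(x)\approx|x-x_0|$, and the segment $[x_0,x]$ contains a mesh edge ending at $x$. ∎

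There are therefore three types of triangle.

- **Type 0:** $K$ misses the axis, and $r\approx r_K$ on $K$.
- **Type 1:** $K$ meets the axis only at a vertex $a$, and $r(x)\approx|x-a|$.
- **Type 2:** $K$ has an axis edge, and $r/r_K$ is a barycentric coordinate.

For types 1 and 2, $r_K\approx h_K$. For types 0 and 1, $\int_Kr^{-1}\lesssim h_K^2/r_K$. Scaling shows that piecewise polynomials $\phi$ of bounded degree on $\mathcal T$ satisfy

$$\|\phi\|_K\approx r_K^{1/2}h_K\sup_K|\phi|.\tag{3.5}$$

**Lemma 7.** Let $K\in\mathcal M$. Suppose that $v'$ and $\tau$ are continuous piecewise polynomials of degree at most $k+1$ on $K$, and that (P) holds on $K\cap\Gamma_0$. Then

$$\|\nabla[v',\tau]\|_K\lesssim(1+\delta_K)h_K^{-1}\|v'\|_K+(1+\delta_K^{-1})\|\tau\|_K.\tag{3.6}$$

If $[w/r,0]\in V^0$, then

$$\|\nabla[w/r,0]\|_K\lesssim r_K^{-1/2}\sup_K|w|.\tag{3.7}$$

Consequently $V^n\subset H^1_0(D)^3$ and $\operatorname{div}V^n\subset Q^n\subset L^2_0(D)$ for all $n$.

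*Proof.* Let $T\in\mathcal T$ with $T\subset K$. For each of the three types, a polynomial $\phi$ of degree at most $k+1$ that vanishes on $T\cap\Gamma_0$ satisfies $\sup_T|\phi/r|\lesssim r_K^{-1}\sup_T|\phi|$. Together with (3.2), (3.5) and the usual inverse inequality, this gives (3.6).

For (3.7), normalize $\sup_K|w|=1$. By (3.2) we must bound $\int_TG^2r$, where $G=|\nabla'(w/r)|+|w_r|/r^2$.

If $T$ has type 0 or 1, then $|w|\lesssim r/h_K$, so $G\lesssim1/(h_Kr)$. Hence $\int_TG^2r\lesssim h_K^{-2}\int_Tr^{-1}\lesssim r_K^{-1}$.

If $T$ has type 2, then $w=0$ and $\partial_rw_r=\operatorname{div}'w=0$ on its axis edge. So $w/r$ and $w_r/r^2$ are polynomials, and $G\lesssim h_K^{-2}$. Hence $\int_TG^2r\lesssim h_K^{-1}\approx r_K^{-1}$.

Every field in $V^n$ is thus bounded, is locally Lipschitz off the axis, has square-integrable gradient, and vanishes on $\partial D$ off the axis. Almost every line in a Cartesian coordinate direction misses the axis, so the field lies in $H^1_0(D)^3$. The remaining inclusions follow from (2.1) and the integrability of $r^{-1}$ on triangles of types 0 and 1. ∎

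**Lemma 8.** Let $K\in\mathcal M$ and $0\le s\le k$.

(a) For $\phi(r,z)$ there is a polynomial $\pi(r,z)$ of degree at most $s$ with

$$\|\phi-\pi\|_K+h_K\|\nabla'(\phi-\pi)\|_K\lesssim h_K^{s+1}\|\nabla'^{\,s+1}\phi\|_K.$$

(b) If $K$ meets the axis, the same holds for functions in $H^{s+1}(\widehat K)$, with Cartesian polynomials and with $\nabla$ in place of $\nabla'$.

*Proof.* Let $\bar\phi$ be the $r$-weighted mean of $\phi$ on $K$, and put $x_t=tx+(1-t)y$. Write the variance as a double integral and use the symmetry between $x$ and $y$:

$$\|\phi-\bar\phi\|_K^2\le\frac{h_K^2}{\int_Kr}\int_{1/2}^1\!\int_K\!\int_K|\nabla'\phi(x_t)|^2r(x)r(y)\,dx\,dy\,dt\le4h_K^2\|\nabla'\phi\|_K^2.$$

The last step uses $r(x)\le2r(x_t)$ and the substitution $x\mapsto x_t$.

For a scalar $F$ on $\widehat K$ with angular mean $F_0$, we also have $\|F-F_0\|_K\le r_K\|\nabla F\|_K$. So $\widehat K$ has Poincaré constant $\lesssim h_K$ when $K$ meets the axis.

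In both cases, choose the polynomial so that all derivatives of the error up to order $s$ have mean zero, and iterate the Poincaré inequality. ∎

The next lemma is the only input from planar Scott–Vogelius theory.

**Lemma 9.** Let $g\in P_k$ be supported in $K\in\mathcal M$, with $\int_Kg=0$. There is $w\in W$, supported in $\bigcup_{K'\sim K}K'$, such that $\operatorname{div}'w=g$ and $\sup|w|\lesssim h_K\sup|g|$.

*Proof.* In setting (A), [9, Theorem 3.1] gives a continuous piecewise polynomial $w\in H^1_0(K)^2$ of degree $k+1$ with $\operatorname{div}'w=g$ and $\|w\|_{H^1(K)}\lesssim\|g\|_{L^2(K)}$. Scaling gives the claim.

In setting (B) we use Lemma 5 and Proposition 2 of [10], in the arXiv numbering. They state the following.

1. For each vertex $x$ of $K$ there is a piecewise quartic $w_x\in W$, supported in the triangles around $x$, with $\|\nabla'w_x\|_{L^2(\Omega)}\lesssim h_K$. Its divergence has mean zero on every triangle. All vertex values of the divergence vanish, except that $(\operatorname{div}'w_x)|_K(x)=1$.
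2. On a triangle, a mean-zero polynomial of degree $k$ that vanishes at the vertices is the divergence of a polynomial field of degree $k+1$ that vanishes on the boundary. The $H^1$ norm of the field is bounded by a constant times the $L^2$ norm of its divergence.

Apply the second fact on each triangle to $g-\sum_xg|_K(x)\operatorname{div}'w_x$, and scale. ∎

## 4. Approximation, uniformly in the mode

For a field $e$, put $\mathcal E_K(e)=h_K^{-1}\|e\|_K+\|\nabla e\|_K$.

**Proposition 10.** Let $U\in H^1_0(D)^3$ have mode $n$. Let $0\le s_K\le k$, suppose $U\in H^{s_K+1}(\widehat K)^3$, and put

$$\eta_K=h_K^{s_K}\|\nabla^{s_K+1}U\|_K,\qquad\bar\eta_K=\sum_{K'\sim K}\eta_{K'}.$$

There is $v\in V^n$ that vanishes on every unresolved element and satisfies

$$\mathcal E_K(U-v)\lesssim\bar\eta_K\qquad\text{for all }K\in\mathcal M.$$

On each $K$, the functions $v'$ and $\tau(v)$ are polynomials of degree at most $k$.

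*Proof.* We construct local approximations and glue them, following an idea of Veeser [17].

*Step 1: local approximations.* For each $K$ we find a field $\pi_K$ of mode $n$ with

$$\mathcal E_K(U-\pi_K)\lesssim\eta_K,\tag{4.1}$$

such that $\pi_K'$ and $\tau(\pi_K)$ are polynomials of degree at most $k$ and (P) holds on $K\cap\Gamma_0$.

If $K$ is unresolved, take $\pi_K=0$. Since $r/|n|\le h_K$ on $K$, (4.1) follows by iterating (3.4).

If $K$ is resolved and meets the axis, take the Cartesian polynomial field from Lemma 8(b), and let $\pi_K$ be its mode-$n$ component. By orthogonality this does not increase the error. The component is a weighted average of rotated copies, so it is still a Cartesian polynomial of degree at most $k$. Restricting $\pi_K$ and $\nabla\pi_K$ to $\theta=0$ shows that $\pi_K'$ and $\tau(\pi_K)$ are polynomials of degree at most $k$. Since $\nabla\pi_K$ is locally bounded on $\mathbb R^3$, (3.2) implies (P).

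If $K$ is resolved and misses the axis, apply Lemma 8(a) separately to $U_r$, $U_z$ and $\tau(U)$. By (3.3), the error $e=U-\pi_K$ satisfies

$$h_K^{-1}\|e'\|_K+\|\nabla'e'\|_K+\frac{r_K}m\Big(h_K^{-1}\|\tau(e)\|_K+\|\nabla'\tau(e)\|_K\Big)\lesssim\eta_K.$$

Now (4.1) follows from (3.1), (3.2) and $\delta_K\lesssim1$.

*Step 2: jumps.* For $A\subset K$, write $|y|_A=\sup_A\big(|y'|+\frac{r_K}m|\tau(y)|\big)$. Replacing $K$ by a neighbour changes this quantity only by a bounded factor.

Let $E$ be an edge of $K$ that does not lie on the axis. Let $E^\circ$ be its middle third, and let $K_E$ be the triangle spanned by $E^\circ$ and the barycentre of $K$. By Lemma 6, $r\approx r_K$ on $K_E$.

Put $e=U-\pi_K$ and $X=(e',\frac{r_K}m\tau(e))$. By (3.1) and (3.2), $|X|\lesssim|e|$ and $|\nabla'X|\lesssim|\nabla e|$ on $K_E$. The ordinary trace inequality on $K_E$ gives

$$\|X\|_{L^2(E^\circ)}^2\lesssim h_Kr_K^{-1}\eta_K^2.$$

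The traces of $U'$ and $\tau(U)$ on $E^\circ$ are single-valued, and they vanish if $E\subset\Gamma$. By equivalence of norms for polynomials on $E$,

$$|\pi_K-\pi_{K'}|_E\lesssim r_K^{-1/2}(\eta_K+\eta_{K'})\quad(E=K\cap K'),\qquad|\pi_K|_E\lesssim r_K^{-1/2}\eta_K\quad(E\subset\Gamma).\tag{4.2}$$

*Step 3: gluing.* We define $(v',\tau(v))$ at each degree-$k$ Lagrange node $x$ of $\mathcal M$. If $x\in\Gamma$, the value is zero. Otherwise choose an element $K_x\ni x$, unresolved if possible, and take the value of $(\pi_{K_x}',\tau(\pi_{K_x}))$ at $x$.

Then $v$ vanishes on the wall and on every unresolved element, and it satisfies (P). So $v\in V^n$ if $n\ne0$. For $n=0$, we have $rv'\in W$, and $\operatorname{div}'(rv')=v_r+r\operatorname{div}'v'$ vanishes on the axis. So $v\in V^0$.

On an unresolved element $v=\pi_K$, and (4.1) is the claim. Let $K$ be resolved and put $d=v-\pi_K$. The elements containing a node $x$ are connected through interior edges containing $x$. If $x\in\Gamma$, one of them has a wall edge containing $x$. Summing (4.2) along such chains gives $|d|_K\lesssim r_K^{-1/2}\bar\eta_K$. By (3.5),

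$$\|d'\|_K\lesssim h_K\bar\eta_K,\qquad\|\tau(d)\|_K\lesssim\delta_K\bar\eta_K.$$

Hence (3.1) and (3.6) give $\mathcal E_K(d)\lesssim(1+\delta_K)\bar\eta_K\lesssim\bar\eta_K$. ∎

## 5. Proof of Theorem 1

By orthogonality we may treat one mode at a time. Since $D$ is a bounded Lipschitz domain, every $q\in L^2_0(D)$ is the divergence of some $U\in H^1_0(D)^3$ with $\|\nabla U\|\lesssim\|q\|$ [8, Chapter I, §2]. If $q$ has mode $n$, we may replace $U$ by its mode-$n$ component.

Proposition 10 with all $s_K=0$ then gives $v_*\in V^n$, vanishing on unresolved elements, such that $e=U-v_*$ satisfies

$$\operatorname{div}e=q-\operatorname{div}v_*,\qquad\|\nabla v_*\|^2+\sum_K\mathcal E_K(e)^2\lesssim\|q\|^2.\tag{5.1}$$

We correct $v_*$ with edge bubbles, as in [6]. For an interior edge $E$ of $\mathcal M$, let $n_E$ be a unit normal. Let $b_E$ be the product of the piecewise linear hat functions on $\mathcal M$ belonging to the two endpoints of $E$.

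### 5.1. Mode zero

Let $q\in Q^0$, and take $v_*$ and $e$ from (5.1).

*Step 1: flux bound.* Let $E$ be an edge of $K$ that does not lie on the axis. Let $a$ be the opposite vertex and $d_E\approx h_K$ the corresponding height. For smooth $\phi$, the divergence theorem applied to $r\phi\,(x-a)$ gives

$$d_E\int_Er\phi=\int_K\Big((3r-r(a))\phi+r\,(x-a)\cdot\nabla'\phi\Big).$$

If $r(a)\ne0$, then $K$ has no axis edge, so $\int_Kr^{-1}\lesssim h_K^2/r_K$. In all cases, Cauchy–Schwarz therefore yields

$$\Big|\int_Er\,e'\cdot n_E\Big|\lesssim r_K^{1/2}h_K\,\mathcal E_K(e).\tag{5.2}$$

This holds first for axisymmetric $U\in C_c^\infty(D)^3$, and it extends to our $U$ by density. The same argument shows that $\int_K\operatorname{div}'(re')$ is the sum of the outward fluxes of $re'$ through the interior edges of $K$.

*Step 2: matching the fluxes.* For each interior edge $E$, put $\xi_E=n_E$ if $E$ misses the axis, and $\xi_E=e_z$ otherwise. In the second case exactly one endpoint of $E$ lies on the axis, so $|e_z\cdot n_E|\gtrsim1$ by Lemma 6.

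By (5.2) we can choose coefficients with $|c_E|\lesssim r_K^{1/2}\mathcal E_K(e)$ such that

$$b=\sum_Ec_Eb_E\xi_E\in W$$

has the same flux as $re'$ through every interior edge.

If $K$ has an axis edge, its other two edges meet the axis. Then $b_r=0$ on $K$, and $\operatorname{div}'b=\partial_zb_z=0$ on the axis edge. Hence $[b/r,0]\in V^0$. By (3.7) and (5.1), $\|\nabla[b/r,0]\|\lesssim\|q\|$.

*Step 3: local correction.* The remainder $q-\operatorname{div}(v_*+[b/r,0])$ belongs to $Q^0$. Write it as $g/r$. Then $\|g/r\|\lesssim\|q\|$, and $\int_Kg=0$ for every $K$. Lemma 9 gives $w_K\in W$ with $\operatorname{div}'w_K=g1_K$ and

$$\sup|w_K|\lesssim\|g\|_{L^2(K)}\le r_K^{1/2}\|g/r\|_K.$$

Put $w=\sum_Kw_K$. Its planar divergence $g$ vanishes on axis edges, so $[w/r,0]\in V^0$. By (3.7) and the finite overlap of the supports, $\|\nabla[w/r,0]\|\lesssim\|q\|$.

Thus $v=v_*+[(b+w)/r,0]$ satisfies $\operatorname{div}v=q$ and $\|\nabla v\|\lesssim\|q\|$.

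### 5.2. Nonzero modes

By (2.1), a divergence can be produced by either $v'$ or $\tau$. By (3.6), the first choice is stable where $\delta_K\lesssim1$ and the second where $\delta_K\gtrsim1$. We record one tool for each.

First, suppose that $g\in P_k$ satisfies $\int_Kg=0$ for every $K$. Lemma 9, (3.5) and (3.6) give $w\in W$ with

$$\operatorname{div}[w,0]=g,\qquad\|\nabla[w,0]\|^2\lesssim\sum_K(1+\delta_K)^2\|g\|_K^2.\tag{5.3}$$

Second, let $\chi_K\in S_k$ be the hat function of the barycentre of $K$ in setting (A), and the cubic bubble of $K$ in setting (B). Normalize it by $\int_K\chi_K=1$. For $g\in P_k$ put $Bg=\sum_K(\int_Kg)\chi_K$. Then $g-Bg$ has integral zero on each $K$, and

$$\|Bg\|_K\lesssim\|g\|_K,\qquad\|\nabla[0,Bg]\|_K\lesssim(1+\delta_K^{-1})\|Bg\|_K.\tag{5.4}$$

Now let $q\in\widetilde Q^n$.

*Step 1: unresolved elements.* Take $t\in S_k$ that agrees with $q$ on the unresolved elements. Set its values to zero at all Lagrange nodes of $\mathcal T$ outside these elements. By (3.5), the resulting $t$ satisfies $\|t\|\lesssim\|q\|$.

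It is supported in elements that touch an unresolved element, and these have $\delta_K\gtrsim1$. So (3.6) gives $\|\nabla[0,t]\|\lesssim\|q\|$. Since $\operatorname{div}[0,t]=t$, we may subtract $t$ and assume that $q$ vanishes on all unresolved elements.

Take $v_*$ and $e$ from (5.1). Then $\operatorname{div}e$ belongs to $P_k$ and also vanishes on all unresolved elements.

*Step 2: fluxes on fine elements.* Call $K$ *fine* if $\delta_K<1$. A fine element has $r_K>h_K$, so it has type 0.

For each interior edge $E$ of a fine element $K$, choose $c_E$ with $c_E\int_Eb_E=\int_Ee'\cdot n_E$. The ordinary trace inequality gives $|c_E|\lesssim r_K^{-1/2}\mathcal E_K(e)$.

Let $b=\sum_Ec_Eb_En_E\in W$, where each such edge is counted once. This field is supported where $\delta_K\lesssim1$. So (3.5), (3.6) and (5.1) give $\|\nabla[b,0]\|\lesssim\|q\|$. The remainder is

$$g=q-\operatorname{div}(v_*+[b,0])=\operatorname{div}'(e'-b)+\tau(e).$$

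It belongs to $P_k$, satisfies $\|g\|\lesssim\|q\|$, and is supported where $\delta_K\lesssim1$.

*Step 3: element means.* If $K$ is not fine, (5.4) gives $\|\nabla[0,Bg]\|_K\lesssim\|g\|_K$.

If $K$ is fine, the matching of fluxes gives $\int_Kg=\int_K\tau(e)$. By (3.1),

$$\|Bg\|_K\lesssim\|\tau(e)\|_K\lesssim\frac m{r_K}\|e\|_K\le\delta_K\,\mathcal E_K(e).$$

This factor $\delta_K$ cancels the factor $\delta_K^{-1}$ in (5.4). Summing over all elements gives $\|\nabla[0,Bg]\|\lesssim\|q\|$.

*Step 4: local correction.* The function $g-Bg$ has integral zero on each element and is supported where $\delta_K\lesssim1$. So (5.3) gives $w\in W$ with $\operatorname{div}[w,0]=g-Bg$ and $\|\nabla[w,0]\|\lesssim\|q\|$.

The field $v=v_*+[b+w,Bg]$ lies in $V^n$ and satisfies $\operatorname{div}v=q$ and $\|\nabla v\|\lesssim\|q\|$. Together with §5.1, this proves (a).

### 5.3. The unfiltered pair

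Put $\delta=\max_K\delta_K$. We always have $\beta_n\le1$, since $\|\operatorname{div}v\|\le\|\nabla v\|$ on $H^1_0(D)^3$. For $|n|\le1$ we have $\delta\lesssim1$ and $Q^n=\widetilde Q^n$, so (b) follows from (a). Assume $|n|\ge2$.

Split $q\in Q^n$ as $q_1+q_2$, with $q_1$ supported on the resolved elements and $q_2$ on the unresolved ones. Apply (a) to $q_1\in\widetilde Q^n$, (5.4) to $Bq_2$, and (5.3) to $q_2-Bq_2$. This gives $v\in V^n$ with $\operatorname{div}v=q$ and $\|\nabla v\|\lesssim(1+\delta)\|q\|$. Hence $\operatorname{div}V^n=Q^n$ and $\beta_n\gtrsim(1+\delta)^{-1}$.

For the upper bound, choose $K$ with $\delta_K=\delta$. Let $A$ be the union of two adjacent triangles of $\mathcal T$, at least one of which lies in $K$. The restrictions of $S_k$ to $A$ form a proper subspace of the restrictions of $P_k$. So there is a nonzero $q\in P_k$, supported in $A$, that is orthogonal to $S_k$ with weight $r$.

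For $v\in V^n$, the term $\tau(v)$ then drops out of $(q,\operatorname{div}v)$. The inverse inequality and (3.2) give

$$|(q,\operatorname{div}v)|\lesssim h_K^{-1}\|q\|\,\|v'1_A\|\lesssim\frac{r_K}{|n|h_K}\|q\|\,\|\nabla v\|.$$

Thus $\beta_n\lesssim\min(1,\delta^{-1})$. Finally, $\delta_K\lesssim m$ for all elements and $\delta_K\approx m$ for those meeting the axis. This completes the proof of Theorem 1. ∎

## 6. Error estimates

**Proof of Theorem 2.** Since $\operatorname{div}V_h=Q_h$, the discrete problem is uniquely solvable and $\operatorname{div}u_h=0$. For all $v\in V_h$,

$$\nu(\nabla(u-u_h),\nabla v)=(p-p_h,\operatorname{div}v).\tag{6.1}$$

Testing with divergence-free $v$ gives the best-approximation property.

Given $v\in\widetilde V_h$, Theorem 1(a) provides $y\in V_h$ with $\operatorname{div}y=\operatorname{div}v$ and $\|\nabla y\|\lesssim\|\operatorname{div}(u-v)\|$. Comparing $u_h$ with the divergence-free field $v-y$ gives the first estimate in (2.2). For the second, test (6.1) with the field that Theorem 1(a) associates with $\Pi(p-p_h)$.

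For (2.3), apply Proposition 10 to each mode $u_n$ with $|n|\le N$. The approximant vanishes on unresolved elements, so it lies in $\widetilde V_h$. The remaining modes have $|n|>N\ge k+1$, and (3.4) gives

$$\|\nabla u_n\|_K\lesssim(r_K/N)^{s_K}\|\nabla^{s_K+1}u_n\|_K.$$

Sum the squares over $K$ and $n$, using orthogonality on each ring.

For (2.4) it remains to bound $\|p-\Pi p\|$. For $|n|\le N$, let $q_n$ be zero on unresolved elements. On each resolved element, let it be the $r$-weighted $L^2$ projection of $p_n$ onto polynomials of degree at most $k-1$.

Then $q_n\in\widetilde Q^n$. For $n=0$ this holds because $rq_0\in P_k$ vanishes on the axis and the projection preserves weighted means. Lemma 8(a) on resolved elements and (3.4) on unresolved ones give

$$\|p_n-q_n\|_K\lesssim h_K^{s_K}\|\nabla^{s_K}p_n\|_K.$$

The modes $|n|>N$ are again bounded by (3.4). If there are no such modes, neither the term $r_K/N$ nor the condition $N\ge k+1$ is needed. ∎

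**Proof of Theorem 3.** Take $v$ from Proposition 10 with $U=u$ and all $s_K=k$. Swirl decouples in mode zero, so we may assume $\tau(v)=0$. Put $e=u-v$.

Let $\mathcal A$ be the union of the elements of $\mathcal M$ that meet the axis. Define $w\in W$, piecewise polynomial of degree $k+1$ on $\mathcal M$, by its nodal values: zero at nodes in $\mathcal A$, and $re'$ at all other nodes. Then $y=v+[w/r,0]\in V^0$. We claim that

$$\|\nabla(u-y)\|_K\lesssim h_K^{k+1}\sum_{K'\sim K}\Big(\|\nabla^{k+2}u\|_{K'}+r_K^{-1}\|\nabla^{k+1}u\|_{K'}\Big).\tag{6.2}$$

If $K\cap\mathcal A=\emptyset$, then $ry'$ is the Lagrange interpolant of $ru'$ on $K$. Since $r\approx r_K\gtrsim h_K$ on $K$, (3.2) and the standard interpolation estimate bound the error by a constant times

$$r_K^{-1/2}h_K^{k+1}\|\nabla'^{\,k+2}(ru')\|_{L^2(K)}.$$

Leibniz' rule gives (6.2).

If $K\cap\mathcal A\neq\emptyset$, then $r_K\approx h_K$, so it suffices to bound the error by a constant times $\bar\eta_K$. For $K\subset\mathcal A$ we have $w=0$, and Proposition 10 applies. Otherwise $K$ has type 0. Since $\nabla'^{\,k+1}v'=0$, the scaled Sobolev inequality gives

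$$\sup_K|e'|\lesssim r_K^{-1/2}\big(h_K^{-1}\|e\|_K+\eta_K\big)\lesssim r_K^{-1/2}\bar\eta_K.$$

Hence $\sup_K|w|\lesssim r_K^{1/2}\bar\eta_K$, and (3.7) completes the proof of (6.2).

On $K$ we have $h_K/r_K\lesssim h_K/(r+h_K)\le h/(r+h)$. So (2.2) and (6.2) yield

$$\|\nabla(u-u_h)\|\lesssim h^{k+1}\Big(\|\nabla^{k+2}u\|+\big\|(r+h)^{-1}\nabla^{k+1}u\big\|\Big).$$

To bound the last term, let $F\in H^1(\mathbb R^3)$ be supported in $\{r\le R\}$. For $r\leq R$,

$$a(r):=\int_0^r\frac{t\,dt}{(t+h)^2}\le\frac r{r+h}\log(1+R/h).$$

Integrating $\int|F|^2\,\partial_ra\,dr$ by parts and applying Cauchy–Schwarz gives

$$\|F/(r+h)\|_{L^2(\mathbb R^3)}\le2\log(1+R/h)\,\|\nabla F\|_{L^2(\mathbb R^3)}.$$

Apply this to compactly supported $H^1$ extensions of the components of $\nabla^{k+1}u$. ∎

## 7. Proof of Theorem 4

(a) Number the triangles around $x_0$ cyclically as $T_1,\dots,T_J$, with $T_j$ lying between the edges $E_j$ and $E_{j+1}$. Let $y_j$ be the point where the line through $E_j$ meets the axis. Suppose that $\operatorname{div}v$ equals a constant $q_j$ on each $T_j$.

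Extend the polynomial one-form $\omega_j=r(v_r\,dz-v_z\,dr)|_{T_j}$ to the whole plane. It vanishes on the axis and satisfies $d\omega_j=q_j\,r\,dr\wedge dz$.

By normal continuity, $\omega_{j-1}$ and $\omega_j$ have the same pullback to $E_j$. Being polynomial, they have the same pullback to the whole line through $E_j$. Let $F_j$ be their common integral from $x_0$ to $y_j$. Stokes' theorem on the oriented triangle $\Delta_j=(x_0,y_j,y_{j+1})$ gives $\int_{\Delta_j}d\omega_j=F_j-F_{j+1}$. Summing over $j$,

$$\sum_{j=1}^Jq_j\int_{\Delta_j}r\,dr\wedge dz=0.$$

Each $\Delta_j$ is a nondegenerate triangle in $\{r\ge0\}$, so none of these integrals vanishes. It is therefore impossible for exactly one $q_j$ to be nonzero.

(b) Put $\phi=U_r+inU_\theta$ and $\phi_h=v_r+inv_\theta$. Since $\operatorname{div}v=0$, we have $\phi_h=-r\operatorname{div}'v'$. The function $\operatorname{div}'v'$ has degree at most $\ell-1$, so $\partial_z^\ell\phi_h=0$ on every triangle.

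The function $\phi$ is nonzero and has compact support in $z$. Hence $|\partial_z^\ell\phi|\ge c_0>0$ on some closed disc in $\Omega$. For a triangle $T$ in this disc, let $\phi_T$ be the degree-$\ell$ Taylor polynomial of $\phi$ at a point of $T$. The inverse inequality gives

$$c_0|T|^{1/2}\le\|\partial_z^\ell(\phi_T-\phi_h)\|_{L^2(T)}\le Ch^{1-\ell}\|\nabla'(\phi-\phi_h)\|_{L^2(T)}+Ch|T|^{1/2},$$

where $C$ may depend on $U$. For small $h$, absorb the last term into the left-hand side. Then square and sum over the triangles in the disc. On the disc $r$ is bounded below and $|\nabla'(\phi-\phi_h)|\le(1+|n|)|\nabla(U-v)|$, which gives the claim. ∎
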